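\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\FO}{\ensuremath{\mathrm{FO}^2}}
\newcommand{\CT}{\ensuremath{\mathrm{C}^2}}
\newcommand{\SP}{\ensuremath{\mathsf{\#P_1}}}
\newcommand{\ax}[1]{\mathsf{#1}}
\newcommand{\fomc}{\mathsf{FOMC}}
\newcommand{\wfomc}{\mathsf{WFOMC}}
\newcommand{\til}{\mathsf{til}}
\newcommand{\Ttop}{\mathcal T_{\mathrm{top}}}
\newcommand{\Tleft}{\mathcal T_{\mathrm{left}}}

\title{First Order Model Counting for Two-variable Logic\\ with Axioms on Any Number of Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

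\begin{document}
\maketitle

\begin{abstract}
Weighted first-order model counting (WFOMC) is the task of summing the weights of all models of a sentence on a domain of given size. For the two-variable fragment \FO{} it is known to be \SP-hard in the presence of two linear orders, and to take polynomial time in the presence of one linear order and one independent successor relation. We strengthen both results. First, two linear orders are hard even without weights: there is a universal \FO{} sentence with two linear order relations whose number of models is \SP-complete. Second, we prove a dichotomy for all combinations of nine axioms. Call the linear order, acyclicity, equivalence, connectedness and strong connectedness axioms \emph{dense}, and the successor, rooted forest, tree and forest axioms \emph{sparse}. With at most one dense axiom and any fixed number of sparse axioms, WFOMC takes time polynomial in the domain size, even with counting quantifiers and cardinality constraints. With any two dense axioms on distinct relations it is \SP-hard.
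\end{abstract}

\section{Introduction}

We study weighted first-order model counting (WFOMC), in which one adds up the weights of the models of a first-order sentence over a finite domain, and its unweighted special case (FOMC). Inference in many statistical relational models reduces to WFOMC, and many enumeration problems for labeled structures are instances of FOMC.

The sentence is usually regarded as fixed, and it is called \emph{domain-liftable} if its WFOMC takes time polynomial in the domain size. All sentences of the two-variable fragment \FO{} are domain-liftable \cite{VdB11,VMD14}, and so are those of its extension \CT{} by counting quantifiers \cite{Kuz21}. With three variables the problem becomes hard for \SP, the class of counting problems with unary input \cite{BVGS15}.

Between these two cases lie the extensions of \CT{} by \emph{axioms}, which force a binary relation to have a global shape. Liftability survives one tree axiom \cite{vBK23}, one linear order axiom \cite{TK23}, one acyclicity, connectedness or forest axiom \cite{MBS25}, or one strong connectedness axiom \cite{KKWW24}.

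Kuang, K\r{u}la, Ku\v{z}elka, Wang and Wang \cite{KKK25} began the study of axioms on two relations. They proved that WFOMC is \SP-hard for \FO{} with two linear orders or two acyclic relations, and that \CT{} with a linear order and one independent successor relation is domain-liftable. The extended treatment by T\'oth et al.\ \cite{TKZ26} also covers the $j$-th successors of the linear order. Two questions are left open in \cite{KKK25}. Does hardness persist for FOMC? What happens for other axioms, in particular the equivalence, connectedness and tree axioms? We answer both, for any number of relations.

\subsection{Our Contributions}

We call the linear order, acyclicity, equivalence, connectedness and strong connectedness axioms \emph{dense}. We call the successor, rooted forest, tree and forest axioms \emph{sparse}.

Our first negative result is that FOMC is \SP-complete for a fixed sentence $\forall x\forall y\,\psi(x,y)$ with two linear order relations, where $\psi$ has no quantifiers and no equality (Theorem~\ref{thm:unweighted}). The reduction of \cite{KKK25} varies the weights in order to simulate counting quantifiers, which in turn define the successor relations of the orders. Our oracle receives nothing but the domain size. We first express a tiling problem by regular conditions along the two orders. We then enforce these conditions by extracting the highest pole of a generating function. Finally we recover the coefficients of that function from plain model counts by computing modulo a power of two.

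Our second negative result is that WFOMC is \SP-hard for all fifteen pairs of dense axioms (Theorem~\ref{thm:dense}). The three pairs made of linear order and acyclicity axioms follow from \cite{KKK25}. The other twelve include two equivalence relations, two connected relations, and a linear order with an equivalence relation.

Our positive result is that \CT{} with one dense axiom and any number of sparse axioms is domain-liftable (Theorem~\ref{thm:algo}). Thus the single extra successor relation of \cite{KKK25,TKZ26} can be replaced by arbitrarily many successor, tree and forest relations, and the linear order can be replaced by any dense axiom. To our knowledge, even the cases of two tree axioms, of a linear order with a tree axiom, and of a linear order with two independent successor relations were open.

Together the last two results give a dichotomy (Theorem~\ref{thm:dichotomy}). A combination of these axioms on distinct relations is domain-liftable if it contains at most one dense axiom, and is \SP-hard otherwise.

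\subsection{Related Work}

Both negative results start from the counting tiling problem of \cite{KKK25}. Ku\v{z}elka \cite{Kuz26} obtained \SP-complete FOMC for two-variable logic with equality and a unary function symbol. Function terms let a formula speak about more than two elements at once, which our relational sentences cannot do. Section~\ref{sec:dense} borrows two ideas from work on satisfiability: storing numbers as sizes of equivalence classes \cite{PH15}, and simulating counters by matchings along a linear order \cite{CW16}.

The closest work to our positive result, apart from \cite{KKK25,TKZ26}, is by Je\.z, Michaliszyn and Witkowski \cite{JMW26}. They decide finite satisfiability of \FO{} with arbitrarily many successor relations, using permutation signs to cancel the cycles of all these relations simultaneously. Our algorithm rests on cancellation of the same kind. Their sum counts realizations of local profiles rather than models, and they do not treat weights, counting quantifiers, trees or dense axioms.

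The representation of forests by anticommuting variables is classical \cite{Abd04,CJS04}, and the passage from rooted to unrooted forests in Lemma~\ref{lem:sparse} is a combinatorial form of a device from \cite{CJS04}. Our recurrences for the dense axioms are the standard ones of graphical enumeration (see \cite{Rob73} for digraphs), several of which were brought to WFOMC in \cite{TK23,MBS25}. What we add is that they can be evaluated in polynomial time over an algebra of anticommuting variables, although its dimension is exponential.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. Bold letters denote vectors of non-negative integers, and $|\bm k|$ is the sum of the entries of $\bm k$.

\subsection{First-Order Logic with Axioms}

Vocabularies consist of unary and binary relations. The fragment \FO{} uses only the variables $x$ and $y$, and has no equality unless we say so. A sentence is \emph{universal} if it has the form $\forall x\forall y\,\psi(x,y)$ with $\psi$ quantifier-free. The fragment \CT{} adds the quantifiers $\exists_{=k}$, $\exists_{\le k}$ and $\exists_{\ge k}$. It can define equality, as the reflexive relation in which every element has exactly one outgoing edge. A \emph{cardinality constraint} compares the number $|P|$ of tuples in a relation $P$ with a given integer.

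We view a binary relation as a directed graph, and count a loop as a directed cycle.

\begin{definition}[Dense Axioms]
The axioms $\ax{Lin}(R)$, $\ax{Acyc}(R)$, $\ax{Eq}(R)$, $\ax{Conn}(R)$ and $\ax{SConn}(R)$ state, respectively, that $R$ is a reflexive linear order, has no directed cycle, is an equivalence relation, is weakly connected, and is strongly connected.
\end{definition}

\begin{definition}[Sparse Axioms]
The axiom $\ax{Succ}(R)$ states that $R$ is a directed path through all elements. The rooted forest axiom $\ax{RFor}(R)$ states that $R$ has no directed cycle and that every element has at most one outgoing edge. Elements with none are \emph{roots}. The axioms $\ax{Tree}(R)$ and $\ax{For}(R)$ state that $R$ is symmetric and loop-free and, as an undirected graph on the whole domain, is a tree or a forest, respectively.
\end{definition}

In a conjunction of axioms, the constrained relations are always distinct. The accompanying sentence may relate them arbitrarily.

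\subsection{Unweighted and Weighted First Order Model Counting}

The number of models of $\Psi$ with domain $[n]$ is denoted by $\fomc(\Psi,n)$. Let $w$ and $\overline w$ assign rational numbers to relations. The weight $W(\cdot)$ of a set of literals has a factor $w(P)$ for each positive and a factor $\overline w(P)$ for each negative literal of $P$. Regarding a model as a set of ground literals, we let $\wfomc(\Psi,n,w,\overline w)$ be the total weight of the models with domain $[n]$. Weights that we do not specify equal $1$.

A \emph{1-type} assigns truth values to all atoms $P(x)$ and $R(x,x)$. A \emph{2-table} assigns truth values to all atoms $R(x,y)$ and $R(y,x)$. A structure on $[n]$ amounts to a 1-type for each element and a 2-table for each pair $v<v'$.

\subsection{Complexity}

The class \SP{} \cite{Val79} consists of the functions that count the accepting paths of a nondeterministic polynomial-time machine with unary input. Hardness refers to polynomial-time Turing reductions. The sentence is always fixed and $n$ is written in unary. An FOMC oracle receives only $n$. As in \cite{KKK25}, a WFOMC oracle also receives the weights. Accordingly, our algorithm is polynomial in both $n$ and the bit length of the weights.

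We use the following combination of \cite[Proposition 5 and Theorem 4]{Kuz21}, as formulated with axioms in \cite[Lemma 2.3]{KKK25}, with Skolemization \cite{VMD14}.

\begin{lemma}[Normal Form]\label{lem:normal}
Let $\Psi$ be a \CT{} sentence with cardinality constraints, whose bounds may be part of the input, and let $\mathcal X$ be a conjunction of axioms. There is a universal \FO{} sentence $\Psi'$ such that WFOMC of $\Psi\land\mathcal X$ is computable in polynomial time with an oracle for WFOMC of $\Psi'\land\mathcal X$.
\end{lemma}

\section{Hardness of Two Linear Order Axioms without Weights}

In this section we prove that FOMC with two linear orders is \SP-complete. We first encode tilings with the help of two extra features, regular constraints and prescribed color counts. We then remove the features one after the other.

\subsection{The Tiling Problem}

A \emph{tiling system} consists of a finite set $\mathcal T$ of tiles and relations $R_H,R_V\subseteq\mathcal T^2$. A \emph{tiling of side $s$} fills an $s\times s$ array with tiles so that each tile forms a pair of $R_H$ with its right neighbor and a pair of $R_V$ with its lower neighbor.

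\begin{lemma}[{\cite[Lemma 3.2]{KKK25}}]\label{lem:source}
There is a tiling system with tiles $t_1,\dots,t_4$ for which the following problem is \SP-hard: given $a,b\ge1$ in unary, count the tilings of side $a+b+2$ with first row $t_1t_2t_3^at_4^b$.
\end{lemma}

It is convenient to let the tiles recognize the border.

\begin{definition}[Framed Tilings]
Fix a tiling system, sets $\Ttop,\Tleft\subseteq\mathcal T$ and a tile $t^*$. A tiling is \emph{framed} if the tiles from $\Ttop$ occupy exactly the first row and the tiles from $\Tleft$ occupy exactly the first column. Let $\til(s,k)$ be the number of framed tilings of side $s$ that use $t^*$ exactly $k$ times.
\end{definition}

\begin{lemma}\label{lem:til}
For a suitable choice of these data, computing $\til(s,k)$ from unary $s\ge2$ and $k$ is \SP-hard.
\end{lemma}

\begin{proof}
Start from Lemma~\ref{lem:source}. The new tiles are four distinct copies $\hat t_1,\dots,\hat t_4$ of $t_1,\dots,t_4$, and two copies $(t,0),(t,1)$ of each old tile $t$. Copies may be adjacent whenever their originals may, except that $\hat t_i$ may have right neighbor $\hat t_j$ only if
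\[
(i,j)\in\{(1,2),(2,3),(3,3),(3,4),(4,4)\}.
\]
Let $\Ttop=\{\hat t_1,\dots,\hat t_4\}$, let $\Tleft$ consist of $\hat t_1$ and all $(t,1)$, and let $t^*=\hat t_3$. A tiling counted by $\til(a+b+2,a)$ has first row $\hat t_1\hat t_2\hat t_3^a\hat t_4^b$, and in the other rows the column decides which copy is used. Replacing copies by originals is therefore a bijection onto the tilings of Lemma~\ref{lem:source}.
\end{proof}

We fix these data for the rest of the paper.

\subsection{Regular Constraints}

A \emph{colored sentence} is a universal \FO{} sentence whose vocabulary contains $L_1,L_2$ and which implies that every element satisfies exactly one unary relation, its \emph{color}. In this section $L_1$ and $L_2$ are linear orders in all models. An isomorphism class of $n$-element models then contains exactly $n!$ models with domain $[n]$.

\begin{definition}
For a colored sentence $\Psi$, let $c_\Psi(\bm k)$ be the number of isomorphism classes of its models with $k_i$ elements of the $i$-th color, where $c_\Psi(\bm 0)=1$. For regular languages $K_1,K_2$ over the colors, let $c_{\Psi,K_1,K_2}(\bm k)$ count only those classes in which the colors, read along $L_\sigma$, form a word of $K_\sigma$ for $\sigma=1,2$. The argument $\bm k$ is written in unary.
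\end{definition}

\begin{lemma}\label{lem:regular-hard}
There are regular languages $K_1,K_2$ and a colored sentence $\Psi$, with no binary relations other than $L_1,L_2$, such that $c_{\Psi,K_1,K_2}$ is \SP-hard.
\end{lemma}

\begin{proof}
There are two colors $a_t,b_t$ for each tile $t$. The sentence $\Psi$ says that $L_1$ and $L_2$ agree on the $a$-elements, and also on the $b$-elements. The language $K_1$ consists of the words $a_{t_1}b_{t_1}\cdots a_{t_N}b_{t_N}$, for arbitrary tiles $t_1,\dots,t_N$, such that
\begin{itemize}
\item the indices $i$ with $t_i\in\Ttop$ form an initial segment,
\item $t_i\in\Ttop\cap\Tleft$ if and only if $i=1$, and
\item $(t_{i-1},t_i)\in R_H$ whenever $t_i\notin\Tleft$.
\end{itemize}
The second language is
\[
K_2=\{a_t: t\in\Ttop\}^*\ \{b_ta_{t'}: t'\notin\Ttop,\ (t,t')\in R_V,\ t\in\Tleft\Leftrightarrow t'\in\Tleft\}^*\ \{b_t:t\in\mathcal T\}^*.
\]

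Put $N=s^2$. Consider a model with $2N$ elements that satisfies both constraints, in which exactly $s$ of the $a$-elements carry a tile of $\Ttop$ and exactly $k$ carry $t^*$. List the $a$-elements as $x_1,\dots,x_N$ and the $b$-elements as $y_1,\dots,y_N$, in the order on which $L_1$ and $L_2$ agree. The two orders must be
\begin{align*}
L_1&:\ x_1\,y_1\,x_2\,y_2\cdots x_N\,y_N,\\
L_2&:\ x_1\cdots x_s\ y_1\,x_{s+1}\ y_2\,x_{s+2}\cdots y_{N-s}\,x_N\ y_{N-s+1}\cdots y_N.
\end{align*}
By $K_1$, the elements $x_i$ and $y_i$ carry the same tile $t_i$. By $K_2$, we have $(t_i,t_{i+s})\in R_V$, and membership in $\Tleft$ has period $s$. Hence $t_i\in\Tleft$ exactly when $i\equiv1\pmod s$, and $t_1\cdots t_N$ is a framed tiling read row by row. Conversely, every framed tiling with $k$ occurrences of $t^*$ gives exactly one such model up to isomorphism. So $\til(s,k)$ is a sum of polynomially many values of $c_{\Psi,K_1,K_2}$.
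\end{proof}

\subsection{Implementing Regular Constraints by Color Counts}

A universal sentence cannot say that two elements are consecutive, so it cannot check the run of an automaton. We instead insert extra elements, called probes, into the gaps of each order. The number of ways to attach a probe to the other elements reveals whether the run is correct at its gap.

\begin{lemma}\label{lem:probes}
Let $\Psi$ be a colored sentence with no binary relations other than $L_1,L_2$, and let $K_1,K_2$ be regular. There is a colored sentence $\Psi'$ such that $c_{\Psi,K_1,K_2}$ is computable in polynomial time with an oracle for $c_{\Psi'}$.
\end{lemma}

\begin{proof}
Choose complete deterministic automata for $K_1$ and $K_2$ in which every transition changes the state. This can be arranged by recording the parity of the length. Name the states of each automaton by distinct powers of two, with initial state $1$. Let $Q$ be the set of all names, and let $\Delta=\max Q$.

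\step{From Runs to Heights}
A \emph{refined color} $e$ consists of a color and, for each $\sigma\in\{1,2\}$, a transition $q\to q'$ of the $\sigma$-th automaton that reads this color. Put $\delta_\sigma(e)=q'-q$, so that $0<|\delta_\sigma(e)|\le\Delta$. A \emph{refined model} $\mu$ is a model of $\Psi$ in which the color of every element has been refined. If $\mu$ has $N$ elements, define its \emph{heights} by
\[
h_{\sigma,i}(\mu)=1+\bigl(\text{sum of $\delta_\sigma$ over the first $i$ elements of $L_\sigma$}\bigr),\qquad \sigma\in\{1,2\},\ 0\le i\le N.
\]
Call $\mu$ \emph{consistent} if all $2N+2$ heights lie in $Q$.

A non-zero difference $2^a-2^b$ determines $a$ and $b$. So in a consistent model the $i$-th element of $L_\sigma$ carries the transition $h_{\sigma,i-1}\to h_{\sigma,i}$. It follows that every model of $\Psi$ has exactly one consistent refinement, the one given by the two runs. The final states $h_{1,N}$ and $h_{2,N}$ depend only on the vector $\bm m$ of refined color counts.

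Let $\nu(\bm m)$ be the number of consistent refined models with counts $\bm m$, up to isomorphism. Then $c_{\Psi,K_1,K_2}(\bm k)$ is the sum of $\nu(\bm m)$ over the polynomially many $\bm m$ that refine $\bm k$ and give two accepting final states. It remains to compute $\nu(\bm m)$. Let $N=|\bm m|$.

\step{Adding Probes}
Consider the fixed polynomial
\[
g(X)=1+\prod_{q\in Q}(X-2^q)=\sum_{j=0}^{d}g_jX^j.
\]
For an integer $h$ we have $g(2^h)=1$ if and only if $h\in Q$.

The colors of $\Psi'$ are the refined colors, whose elements we call \emph{ordinary}, and new colors $(\sigma,j)$ for $\sigma\in\{1,2\}$ and $0\le j\le d$, whose elements we call \emph{$\sigma$-probes}. There are new binary relations $B_1,\dots,B_{2d\Delta}$. The sentence $\Psi'$ states the following, all of which is universal.
\begin{itemize}
\item Every element has exactly one color, and the ordinary elements form a refined model.
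\item In $L_{3-\sigma}$ the $\sigma$-probes come after all other elements, and $L_1,L_2$ agree on the $\sigma$-probes.
\item $B_t(x,y)$ may hold only if $x$ is ordinary, say of color $e$, and $y$ is a probe, say of color $(\sigma,j)$, and
\[
t\le\begin{cases}j(\Delta+\delta_\sigma(e))&\text{if }L_\sigma(x,y),\\ j\Delta&\text{otherwise.}\end{cases}
\]
\end{itemize}

Up to isomorphism, a model of $\Psi'$ is specified by a refined model $\mu$, by a finite sequence of $\sigma$-probe colors in each of the $N+1$ gaps of each order $L_\sigma$ of $\mu$, and by the truth values of the permitted $B$-atoms. A probe of color $(\sigma,j)$ in gap $i$ occurs in exactly $j(\Delta N+h_{\sigma,i}-1)$ permitted atoms, each of which can be chosen freely.

Let $Z_r$ be the sum, over the isomorphism classes with ordinary color counts $\bm m$ and $r$ probes, of the product that has a factor $g_j2^{-j(\Delta N-1)}$ for each probe of color $(\sigma,j)$. This product depends only on the color counts. Hence the oracle yields $Z_r$ in time polynomial in $N+r$. After summing over $j$ and over its $B$-atoms, a probe in a gap of height $h$ contributes $\sum_j g_j2^{jh}=g(2^h)$. Therefore, as formal power series,
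\begin{equation}\label{eq:poles}
\sum_{r\ge0}Z_rz^r=\sum_\mu\ \prod_{\sigma=1}^2\prod_{i=0}^N\frac1{1-g(2^{h_{\sigma,i}(\mu)})\,z},
\end{equation}
where $\mu$ ranges over the refined models with counts $\bm m$, up to isomorphism.

\step{Extracting the Highest Pole}
All heights lie in the set $I$ of integers between $1-\Delta N$ and $1+\Delta N$. Let
\[
D(z)=\prod_{h\in I\setminus Q}\bigl(1-g(2^h)z\bigr)^{2N+2},
\]
and note that $D(1)\ne0$. Multiply \eqref{eq:poles} by $(1-z)^{2N+2}D(z)$. Each summand on the right becomes a polynomial of degree at most $J=(2N+2)(|I|+1)$. If $\mu$ is consistent, this polynomial is $D(z)$. Otherwise it retains a factor $1-z$. The whole product is thus a polynomial of degree at most $J$ whose value at $z=1$ is $D(1)\nu(\bm m)$. Its coefficients can be computed from $Z_0,\dots,Z_J$. Since $J=O(N^2)$ and all numbers involved are rationals of polynomial length, we obtain $\nu(\bm m)$ in polynomial time.
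\end{proof}

\subsection{Implementing Color Counts by the Domain Size}

\begin{lemma}\label{lem:padding}
For every colored sentence $\Psi$ there is a universal \FO{} sentence $\Psi^*$ such that $c_\Psi$ is computable in polynomial time with an oracle for FOMC of $\Psi^*\land\ax{Lin}(L_1)\land\ax{Lin}(L_2)$.
\end{lemma}

\begin{proof}
Let $\Psi$ have $u$ colors, and let $p_1<\dots<p_u$ be odd primes. We add a unary relation that marks \emph{padding} elements, and binary relations $A_1,\dots,A_{2p_u}$. The sentence $\Psi^*$ states the following.
\begin{itemize}
\item The non-padding elements satisfy $\Psi$. The relations of $\Psi$ other than $L_1,L_2$ are false on every tuple that contains a padding element.
\item The padding elements come last in both orders, and the orders agree on them.
\item If $x$ has the $i$-th color, then for every $y$ exactly one atom $A_t(x,y)$ holds, and its index satisfies $t\le2p_i$. If $x$ is a padding element, none holds.
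\end{itemize}
Over a domain of size $n$, the last item gives $(2p_i)^n$ choices for each element of the $i$-th color. Consequently
\[
f(n):=\frac{\fomc(\Psi^*\land\ax{Lin}(L_1)\land\ax{Lin}(L_2),n)}{n!}=\sum_{|\bm\ell|\le n}c_\Psi(\bm\ell)\,\beta_{\bm\ell}^{\,n},
\qquad \beta_{\bm\ell}=\prod_{i=1}^u(2p_i)^{\ell_i}.
\]
The numbers $\beta_{\bm\ell}$ are distinct, and $\beta_{\bm\ell}$ is an odd multiple of $2^{|\bm\ell|}$.

Given $\bm k$ with $N=|\bm k|\ge1$, form the polynomial
\[
\chi(X)=\prod_{|\bm\ell|\le N,\ \bm\ell\ne\bm k}(X-\beta_{\bm\ell})=\sum_j\chi_jX^j.
\]
Its degree and the lengths of its coefficients are polynomial in $N$. For every $n\ge N$,
\[
\sum_j\chi_jf(n+j)\equiv c_\Psi(\bm k)\,\chi(\beta_{\bm k})\,\beta_{\bm k}^{\,n}\pmod{2^{n(N+1)}}.
\]
Indeed, the terms with $|\bm\ell|>N$ are divisible by the modulus, and those with $|\bm\ell|\le N$ add up to $\sum_{\bm\ell}c_\Psi(\bm\ell)\chi(\beta_{\bm\ell})\beta_{\bm\ell}^n$. Dividing by $2^{nN}$ and inverting the odd part of $\beta_{\bm k}^n$ modulo $2^n$ gives the integer $c_\Psi(\bm k)\chi(\beta_{\bm k})$ modulo $2^n$.

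If $\Psi$ has $\rho$ relations, then $c_\Psi(\bm k)\le2^{\rho N^2}$. Take the least $n\ge N$ with $2^n>2^{\rho N^2+1}|\chi(\beta_{\bm k})|$. This $n$ is polynomial in $N$, and the residue now determines the integer. As $\chi(\beta_{\bm k})\neq0$, it determines $c_\Psi(\bm k)$.
\end{proof}

\begin{theorem}\label{thm:unweighted}
There is a universal \FO{} sentence $\Psi$ without equality such that the function $n\mapsto\fomc(\Psi\land\ax{Lin}(L_1)\land\ax{Lin}(L_2),n)$ is \SP-complete.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:regular-hard}, \ref{lem:probes} and \ref{lem:padding} give hardness, and none of their sentences uses equality. For membership, a machine guesses a structure on $[n]$ and checks the sentence and the axioms.
\end{proof}

As observed in \cite{KKWW24,KKK25}, the axiom $\ax{Lin}(L)$ can be replaced by
\begin{equation}\label{eq:acyc}
\ax{Acyc}(R)\land\forall x\forall y\,\bigl((x=y\lor R(x,y)\lor R(y,x))\land(L(x,y)\leftrightarrow\lnot R(y,x))\bigr).
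\end{equation}
This does not change the number of models.

\begin{corollary}
There is a universal \FO{} sentence with equality and two acyclic relations whose FOMC is \SP-complete.
\end{corollary}

\section{Hardness of Two Dense Axioms}\label{sec:dense}

We now return to WFOMC and treat the remaining pairs of dense axioms. A position of the tiling will be represented by a whole equivalence class, which stores its coordinates in unary. An intermediate axiom, the wiring axiom, compares the coordinates of neighboring classes. We implement it by a second equivalence relation or by a linear order, and then replace equivalence by connectedness.

\subsection{The Wiring Axiom}

Let $E$ and $M$ be binary relations, and call the unary relations North, South, East and West \emph{directions}. Let $\Phi_0$ be the \CT{} sentence stating that every element has exactly one direction, that every $M$-edge leads from an East element to a West element or from a South element to a North element, and that every element lies on at most one $M$-edge. Elements on an $M$-edge are \emph{matched}.

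When $E$ is an equivalence relation, we call its classes \emph{cells}. A \emph{port} is a non-empty set consisting of all elements with a given direction in a given cell. Lying in the same port is a quantifier-free condition on $x$ and $y$.

\begin{definition}[The Wiring Axiom]
The axiom $\ax{Wire}(E,M)$ states that $E$ is an equivalence relation, that $\Phi_0$ holds, and that whenever $M(x,y)$ holds, $M$ maps the port of $x$ bijectively onto the port of $y$. Two ports joined in this way form a \emph{wire}.
\end{definition}

\begin{lemma}\label{lem:wire}
Let $n(s)=\sum_{i,j\in[s]}(4i+4j+2)$. There is a \CT{} sentence $\Psi_{s,k}$ with cardinality constraints, depending on $s$ and $k$ only through their bounds, such that
\[
\fomc(\Psi_{s,k}\land\ax{Wire}(E,M),n(s))=\kappa(s)\,\til(s,k)
\]
for a positive integer $\kappa(s)$ computable in time polynomial in $s$. Each of these models has $s^2$ cells, $4s^2$ ports and $2s(s-1)$ wires, and the sizes of the wires are explicit and depend only on $s$.
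\end{lemma}

\begin{proof}
A unary relation divides the elements into \emph{row tokens} and \emph{column tokens}. The \emph{content} of a port is the pair formed by its numbers of row tokens and of column tokens. The sentence has four parts.
\begin{enumerate}
\item Every cell contains a North row token and a North column token. For each direction $D$ other than North, a new relation $B_D\subseteq E$ is an injective function from the North elements to the $D$-elements that preserves the kind of token. The function $B_{\mathrm{West}}$ is onto. In every cell, $B_{\mathrm{East}}$ misses exactly one East element, which is a column token, and $B_{\mathrm{South}}$ misses exactly one South element, which is a row token. A typical conjunct is
\[
\forall x\,\exists_{=1}y\,\bigl(E(x,y)\land\mathrm{East}(y)\land\lnot\exists x\,B_{\mathrm{East}}(x,y)\bigr).
\]
Thus every cell has \emph{coordinates} $i,j\ge1$ such that its North and West ports have content $(i,j)$, its East port has content $(i,j+1)$, and its South port has content $(i+1,j)$. Using $\exists_{=1}$, define $\mathrm{Top}(x)$ and $\mathrm{Left}(x)$ to say that the cell of $x$ has $i=1$ and $j=1$, respectively.

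\item The relation $M$ preserves the kind of token. A West element is matched if and only if it does not satisfy Left. A North element is matched if and only if it does not satisfy Top.

\item Exactly $s$ cells have $i=1$, exactly $s$ have $j=1$, and exactly one has both. These are cardinality constraints on definable sets, because a cell with $i=1$ has a unique North row token and a cell with $j=1$ has a unique North column token.

\item Every element carries exactly one tile, and the tile is constant on each cell. It lies in $\Ttop$ exactly when Top holds, and in $\Tleft$ exactly when Left holds. The tiles at the ends of an $M$-edge form a pair of $R_H$ if the edge starts at an East element, and a pair of $R_V$ otherwise. Exactly $k$ of the East elements missed by $B_{\mathrm{East}}$ carry $t^*$.
\end{enumerate}

Consider a model. If a cell has coordinates $(i,j)$ with $j>1$, its West port is wired to an East port of content $(i,j)$, which belongs to a cell with coordinates $(i,j-1)$. Likewise, if $i>1$, its North port is wired to a cell with coordinates $(i-1,j)$. Every port lies in at most one wire, and only one cell has coordinates $(1,1)$. By induction on $i+j$, no two cells have the same coordinates.

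The set of coordinates is closed under decreasing either entry, so by part 3 it is contained in $[s]^2$. The cell $(i,j)$ has $4i+4j+2$ elements, so the domain size forces the set to be all of $[s]^2$. The wires therefore join exactly the neighboring cells of an $s\times s$ grid, and by part 4 the tiles form a framed tiling with $k$ occurrences of $t^*$.

Conversely, the models that give a fixed such tiling arise from three independent choices. We distribute the $n(s)$ labels among the triples (coordinates, direction, kind of token), whose sizes are prescribed, which gives a multinomial coefficient. We choose the functions $B_D$, in $(i!\,j!)^3(i+1)(j+1)$ ways for the cell $(i,j)$. We choose $M$, in $i!\,j!$ ways for each wire whose ports have content $(i,j)$. Let $\kappa(s)$ be the product of these numbers.
\end{proof}

\subsection{Implementing the Wiring Axiom by Two Dense Axioms}

\begin{lemma}\label{lem:ee}
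There is a \CT{} sentence $\Phi$ such that $\Phi\land\ax{Eq}(E)\land\ax{Eq}(E')$ implies $\ax{Wire}(E,M)$, and every structure satisfying $\ax{Wire}(E,M)$ expands to exactly one of its models. The classes of $E'$ are the wires and the ports that lie in no wire.
\end{lemma}

\begin{proof}
Let $\Phi$ consist of $\Phi_0$ and the following conditions.
\begin{enumerate}
\item[(a)] $M\subseteq E'$.
\item[(b)] $E$ and $E'$ agree on pairs of elements with the same direction.
\item[(c)] Two $E'$-equivalent elements with different directions are both matched, and their directions are opposite.
\end{enumerate}
Suppose that $M(x,y)$ holds and that $x'$ lies in the port of $x$. By (a) and (b) we have $E'(x',y)$. By (c) there is $y'$ with $M(x',y')$. Then $E'(y,y')$ by (a), so $y'$ lies in the port of $y$ by (b). The same argument applies starting from the port of $y$. This proves $\ax{Wire}(E,M)$.

By (b) and (c), each class of $E'$ is one port or a union of two matched ports. By (a), it contains the whole wire of each of its matched ports. So $E'$ is the relation described in the statement. Conversely, that relation satisfies (a)--(c) whenever $\ax{Wire}(E,M)$ holds.
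\end{proof}

The next construction uses the successor relation $S$ of a linear order $L$, which is definable in \CT{} \cite{TK23}. Indeed, $S$ is the only injective function that maps every element except the last to a strictly larger one.

\begin{lemma}\label{lem:le}
There is a \CT{} sentence $\Phi$ with binary relations $X,Y$ such that $\Phi\land(|X|=|Y|)\land\ax{Eq}(E)\land\ax{Lin}(L)$ implies $\ax{Wire}(E,M)$. A structure satisfying $\ax{Wire}(E,M)$ with $m_0$ unmatched elements and $r$ wires of sizes $2m_1,\dots,2m_r$ expands to exactly $r!\,m_0!\prod_{t=1}^r(m_t!)^2$ of its models.
\end{lemma}

\begin{proof}
Call the initial element of an $M$-edge a \emph{sender} and its terminal element a \emph{receiver}. Let $\Phi$ consist of $\Phi_0$, the definition of $S$, and the following conditions.
\begin{enumerate}
\item[(a)] $M\subseteq L$, and the matched elements precede the unmatched ones.
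\item[(b)] In each port, either all elements are matched or none is.
\item[(c)] Each matched port has exactly one element with no $S$-successor in that port. Equivalently, it is an interval of $L$. The last element of a port of receivers is called an \emph{end}.
\item[(d)] Two consecutive senders lie in the same port, and so do two consecutive receivers.
\item[(e)] $X(x,y)$ holds if and only if $x$ is a sender, $y$ is an end and $L(x,y)$ holds. The relation $Y$ is defined in the same way with $x$ a receiver.
\end{enumerate}
By (a)--(d), the order lists the matched ports as intervals $O_1,I_1,\dots,O_r,I_r$, where each $O_t$ consists of senders and each $I_t$ of receivers, and then lists the unmatched elements. As every $M$-edge points forward,
\[
|X|-|Y|=\sum_{z\text{ an end}}\bigl|\{(x,y)\in M: x\le_L z<_L y\}\bigr|.
\]
So $|X|=|Y|$ holds exactly when no $M$-edge passes an end, that is, when $M$ maps $O_t$ onto $I_t$ for all $t$. This implies $\ax{Wire}(E,M)$. Conversely, given a structure satisfying the wiring axiom, an admissible order is obtained by freely ordering the wires, the elements of each matched port, and the unmatched elements. The other new relations are determined by $L$.
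\end{proof}

The following identity lets a connectedness axiom enforce transitivity.

\begin{lemma}\label{lem:conn}
For a simple graph $H$ on $[n]$,
\[
\sum_{\substack{G\supseteq H\\ G\text{ connected}}}(-1)^{|G\setminus H|}=
\begin{cases}(-1)^{c-1}(c-1)!&\text{if $H$ is a disjoint union of $c$ cliques,}\\0&\text{if $H$ is not a disjoint union of cliques,}\end{cases}
\]
where $G$ ranges over simple graphs on $[n]$, identified with their edge sets.
\end{lemma}

\begin{proof}
If some component of $H$ contains two non-adjacent vertices, then toggling the edge between them preserves the connectedness of $G$ and reverses the sign. The sum is then $0$.

Otherwise $H$ consists of $c$ cliques. The non-empty edge sets between two given cliques have total sign $-1$. So the sum equals $\gamma_c$, the sum of $(-1)^{|G|}$ over the connected graphs on $[c]$. The signed count of all graphs on $m$ vertices is $1$ for $m\le1$ and $0$ for $m\ge2$. Splitting off the component of vertex $1$ therefore gives $0=\gamma_c+(c-1)\gamma_{c-1}$ for $c\ge2$, and $\gamma_1=1$.
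\end{proof}

\begin{theorem}\label{thm:dense}
For any two dense axioms on distinct relations, there is an \FO{} sentence whose WFOMC with these axioms is \SP-hard.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:normal} we may use \CT{} and cardinality constraints. The pair $(\ax{Lin},\ax{Lin})$ is covered by Theorem~\ref{thm:unweighted}. For $(\ax{Eq},\ax{Eq})$ combine Lemmas~\ref{lem:wire} and \ref{lem:ee}. For $(\ax{Eq},\ax{Lin})$ combine Lemmas~\ref{lem:wire} and \ref{lem:le}, and sum over the at most $n(s)^2+1$ common values of $|X|$ and $|Y|$. In both cases the count is $\til(s,k)$ times a positive factor computable in polynomial time.

Any axiom $\ax{Lin}$ in these instances can be replaced by $\ax{Acyc}$ using \eqref{eq:acyc}. To replace $\ax{Eq}(E)$, take new relations $R$ and $D$ and impose $\ax{Conn}(R)$. Require that $E$ is reflexive and symmetric, that $R$ is loop-free and symmetric, that $R$ contains all non-loop edges of $E$, and that
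\[
\forall x\forall y\,\Bigl(\bigl((R(x,y)\land\lnot E(x,y))\leftrightarrow(D(x,y)\lor D(y,x))\bigr)\land\lnot(D(x,y)\land D(y,x))\Bigr).
\]
Set $w(D)=-1/2$. Each undirected edge of $R\setminus E$ has two orientations in $D$ and so contributes $-1$. By Lemma~\ref{lem:conn}, summing over $R$ and $D$ cancels the structures in which $E$ is not an equivalence relation, and multiplies the others by $(-1)^{c-1}(c-1)!$, where $c$ is the number of classes.

The same can be done independently for $E'$. In every model of the instances above, $E$ has $s^2$ classes and $E'$ has $4s^2-2s(s-1)$ classes. The count therefore changes by a known non-zero factor. Finally, since $R$ is symmetric, $\ax{SConn}(R)$ serves as well as $\ax{Conn}(R)$.
\end{proof}

\section{Domain-Liftability of a Dense Axiom and Many Sparse Axioms}

We now show that two dense axioms are the only source of hardness. We express each sparse axiom through edge weights taken from an algebra of anticommuting variables. We then evaluate a recurrence for the dense axiom over this algebra, using symmetry to keep all intermediate values small.

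\subsection{Warmup: Forests and Anticommuting Variables}

\begin{lemma}\label{lem:sparse}
In WFOMC of a \CT{} sentence with axioms, any sparse axiom can be replaced by one rooted forest axiom and a \CT{} sentence, changing the count only by a known non-zero factor.
\end{lemma}

\begin{proof}
A successor relation is a rooted forest with one root and all in-degrees at most $1$. For $\ax{Tree}(R)$, require $R$ to be the symmetric closure of a new rooted forest relation with one root. This multiplies the count by $n$.

For $\ax{For}(R)$, require $R$ to be the symmetric closure of $R'\cup D$. Here $R'$ is a new rooted forest relation, and $D$ is a set of vertex-disjoint directed edges, each joining two distinct roots of $R'$. Set $w(D)=-1/2$. Every such $R$ is a forest. Given a forest $R$, the pairs $(R',D)$ that produce it are obtained by choosing, in each component, either a single root or an oriented edge for $D$. All other edges must point toward the choice. For a component with $c$ vertices the total weight of these choices is $c-\frac12\cdot2(c-1)=1$.
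\end{proof}

Fix a number $u$ of 1-types and a number $k$ of rooted forest relations. For $V\subseteq[n]$, let $\Lambda_V$ be the $\mathbb Q$-algebra with generators
\[
\varepsilon_{v,\tau},\quad\theta_{v,a},\quad\bar\theta_{v,a}\qquad(v\in V,\ \tau\in[u],\ a\in[k])
\]
and the following relations. The \emph{odd generators} $\theta_{v,a}$ and $\bar\theta_{v,a}$ anticommute with one another and have square zero. The $\varepsilon_{v,\tau}$ commute with everything and satisfy
\[
\varepsilon_{v,\tau}^2=\varepsilon_{v,\tau},\qquad \varepsilon_{v,\tau}\varepsilon_{v,\tau'}=0\ \ (\tau\ne\tau'),\qquad \sum_\tau\varepsilon_{v,\tau}=1.
\]
Equivalently, $\Lambda_V$ consists of the functions from $[u]^V$ to the exterior algebra on the odd generators, and $\varepsilon_{v,\tau}$ is the indicator that $v$ has 1-type $\tau$. An element is \emph{even} if each of its monomials contains an even number of odd generators. Even elements commute with everything. For $U\subseteq V$ we regard $\Lambda_U$ as a subalgebra of $\Lambda_V$.

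A \emph{letter} is a 1-type together with a subset of the $2k$ symbols $\theta_a,\bar\theta_a$. The set $\Sigma$ of letters has the constant size $u4^k$. For a \emph{word} $\alpha\in\Sigma^V$, let $e_\alpha$ be the product of the generators named by $\alpha$, taken by increasing $v$ and in a fixed order for each $v$. The $e_\alpha$ form a basis, and we write $F[\alpha]$ for the coefficient of $e_\alpha$ in $F$. A product of two basis elements is zero or, up to sign, a basis element. A bijection $\pi:V\to V'$ renames generators and so gives an algebra isomorphism $\Lambda_V\to\Lambda_{V'}$ with $\pi e_\alpha=\pm e_{\pi\alpha}$. All these signs are computable in polynomial time by counting inversions.

Let $\int:\Lambda_{[n]}\to\mathbb Q$ be the linear map that sends $\prod_v\varepsilon_{v,\tau_v}\prod_{v,a}\bar\theta_{v,a}\theta_{v,a}$ to $1$ for all $\tau_1,\dots,\tau_n$, and sends every basis element that lacks some odd generator to $0$. Put
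\[
\eta_a(v,v')=\bar\theta_{v,a}(\theta_{v,a}-\theta_{v',a}).
\]
The next lemma is a form of the matrix-forest theorem (cf.\ \cite{Abd04}).

\begin{lemma}\label{lem:forest}
For directed graphs $R_1,\dots,R_k$ on $[n]$ and any $\tau_1,\dots,\tau_n\in[u]$, the value
\[
\int\ \prod_v\varepsilon_{v,\tau_v}\prod_{a=1}^k\Bigl(\prod_v(1+\bar\theta_{v,a}\theta_{v,a})\prod_{(v,v')\in R_a}\eta_a(v,v')\Bigr)
\]
is $1$ if every $R_a$ is a rooted forest, and $0$ otherwise.
\end{lemma}

\begin{proof}
The factors for different $a$ are even and use disjoint generators, so we may treat one $a$ and drop the index. If some $v$ has two outgoing edges, the product contains $\bar\theta_v$ twice and vanishes. Otherwise let $A$ be the adjacency matrix. To obtain every $\bar\theta_v$ exactly once, we must take $\bar\theta_v\theta_v$ from the factor $1+\bar\theta_v\theta_v$ exactly when $v$ has no outgoing edge. The part of top degree is therefore
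\[
\prod_v\Bigl(\bar\theta_v\sum_{v'}(I-A)_{vv'}\theta_{v'}\Bigr)=\det(I-A)\prod_v\bar\theta_v\theta_v.
\]
If there is no directed cycle, $A$ is nilpotent and the determinant is $1$. If there is one, the rows of $I-A$ indexed by its vertices add up to zero.
\end{proof}

\subsection{Computing with Symmetric Elements}

All partitions in this subsection have at most $c$ blocks, for a constant $c$. Given a partition $\mathcal P$ of $V$, call $F\in\Lambda_V$ \emph{$\mathcal P$-symmetric} if $\pi F=F$ for all permutations $\pi$ that map each block to itself. An orbit of words under these permutations is described by the number of occurrences of each letter in each block. So there are at most $(n+1)^{c|\Sigma|}$ orbits. The \emph{table} of $F$ lists $F[\alpha]$ for one word $\alpha$ in each orbit.

Any coefficient of $F$ can be read from its table by sorting the word within the blocks and computing a sign. Hence, in polynomial time, we can pass to any other partition for which $F$ is symmetric, rename $V$, enlarge $V$ by a new block, and form linear combinations. Two further operations are needed.

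\begin{lemma}\label{lem:tables}
Let $F$ and $F'$ be $\mathcal P$-symmetric. The following tables can be computed from theirs in time polynomial in $n$ and in the lengths of the entries.
\begin{enumerate}
\item The table of $FF'$.
\item The table of $\sum_SF_S$, defined as follows. Fix two blocks $S_0,T_0$ of $\mathcal P$, with union $B$. The set $S$ ranges over the subsets of $B$ of size $|S_0|$, and $F_S=\pi F$ for any permutation $\pi$ of $B$ with $\pi S_0=S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be the desired element. It is $\mathcal Q$-symmetric, where $\mathcal Q=\mathcal P$ in case 1, and $\mathcal Q$ arises by merging $S_0$ and $T_0$ in case 2. It suffices to compute one coefficient $H[\alpha]$.

Let $\Gamma$ be the group of permutations that preserve $\alpha$ and each block of $\mathcal Q$. It is generated by transpositions. If one of them sends $e_\alpha$ to $-e_\alpha$, then $H[\alpha]=0$ by symmetry. Otherwise $\Gamma$ fixes $e_\alpha$, and so
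\begin{equation}\label{eq:invariant}
(\gamma G)[\alpha]=G[\alpha]\qquad\text{for all }\gamma\in\Gamma,\ G\in\Lambda_V.
\end{equation}

In case 1 we have
\[
H[\alpha]=\sum_{\beta,\beta'\in\Sigma^V}\bigl(F[\beta]e_\beta\cdot F'[\beta']e_{\beta'}\bigr)[\alpha].
\]
The symmetry of $F$ means that $\gamma(F[\beta]e_\beta)=F[\gamma\beta]e_{\gamma\beta}$, and likewise for $F'$. Since $\gamma$ is an algebra automorphism, \eqref{eq:invariant} shows that the summand is constant on each $\Gamma$-orbit of pairs $(\beta,\beta')$. Such an orbit is described by the number of positions $v$ in each block with each value of $(\alpha_v,\beta_v,\beta'_v)$. There are at most $(n+1)^{c|\Sigma|^3}$ orbits, and the size of each is a product of multinomial coefficients. We evaluate one summand per orbit and multiply it by the size of the orbit.

In case 2 we have $\gamma F_S=F_{\gamma S}$, so by \eqref{eq:invariant} the number $F_S[\alpha]$ is constant on each $\Gamma$-orbit of sets $S$. Such an orbit is described by the number of occurrences of each letter of $\alpha$ inside $S$. There are at most $(n+1)^{|\Sigma|}$ orbits, their sizes are products of binomial coefficients, and we proceed as before.
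\end{proof}

Let $P(v,v')\in\Lambda_{\{v,v'\}}$ be the renamings of one even element. For disjoint sets $S$ and $T$ write
\[
P\langle S,T\rangle=\prod_{v\in S,\,v'\in T}P(v,v'),\qquad P\langle S\rangle=\prod_{\{v,v'\}\subseteq S,\ v\ne v'}P(v,v'),
\]
where the second notation is used only if $P(v,v')=P(v',v)$. The factors commute, so these products are invariant under permutations of $S$ and of $T$. Their tables are obtained by $O(n^2)$ applications of Lemma~\ref{lem:tables}(1), using
\begin{equation}\label{eq:products}
\begin{aligned}
P\langle\{v\},T\cup\{v'\}\rangle&=P\langle\{v\},T\rangle\,P(v,v'),\\
P\langle S\cup\{v\},T\rangle&=P\langle S,T\rangle\,P\langle\{v\},T\rangle,\\
P\langle S\cup\{v\}\rangle&=P\langle S\rangle\,P\langle\{v\},S\rangle.
\end{aligned}
\end{equation}
After each step we merge the new element into its block, so at most three blocks occur.

\subsection{The Algorithm}

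\begin{theorem}\label{thm:algo}
Let $\mathcal X$ be a conjunction of any number of sparse axioms and at most one dense axiom, and let $\Psi$ be a \CT{} sentence, possibly with cardinality constraints. Then $\wfomc(\Psi\land\mathcal X,n,w,\overline w)$ is computable in time polynomial in $n$ and the length of the weights.
\end{theorem}

\begin{proof}
If there is no dense axiom, add a linear order on a new relation and divide the result by $n!$. Let $R$ be the relation with the dense axiom. By Lemmas~\ref{lem:sparse} and \ref{lem:normal}, we may assume that the other axioms are $\ax{RFor}(R_1),\dots,\ax{RFor}(R_k)$ and that $\Psi=\forall x\forall y\,\psi(x,y)$. We may also assume that the weights are integers of at most $\ell$ bits, since scaling both weights of a relation changes the count by a known factor.

Let $C_1,\dots,C_u$ be the 1-types that satisfy $\psi(x,x)$, make every $R_a(x,x)$ false, and give $R(x,x)$ a permitted value. That value is true for $\ax{Lin}$ and $\ax{Eq}$, false for $\ax{Acyc}$, and arbitrary otherwise. If $u=0$, the count is $0$. Loops are now accounted for, so we read the dense axiom as a property of the loop-free part of $R$.

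\step{Absorbing the Sparse Axioms}
For $b,b'\in\{0,1\}$ define
\begin{align*}
U(v)&=\sum_{\tau\in[u]}W(C_\tau)\,\varepsilon_{v,\tau}\prod_{a=1}^k(1+\bar\theta_{v,a}\theta_{v,a}),\\
P_{bb'}(v,v')&=\sum_{\tau,\tau'\in[u]}\ \sum_{t}W(t)\,\varepsilon_{v,\tau}\varepsilon_{v',\tau'}\prod_{a:\ t\models R_a(x,y)}\eta_a(v,v')\prod_{a:\ t\models R_a(y,x)}\eta_a(v',v).
\end{align*}
Here $t$ ranges over the 2-tables that give $R(x,y)$ the value $b$, give $R(y,x)$ the value $b'$, and together with $C_\tau(x)$ and $C_{\tau'}(y)$ satisfy $\psi(x,y)\land\psi(y,x)$. These elements are even, and $P_{bb'}(v,v')=P_{b'b}(v',v)$.

For a loop-free directed graph $G$ on $V$, with adjacency bits $G(v,v')$, put
\[
\mathrm{wt}(G)=\prod_{v,v'\in V,\ v<v'}P_{G(v,v')\,G(v',v)}(v,v').
\]
Let $Z(V)\in\Lambda_V$ be the sum of $\mathrm{wt}(G)$ over the graphs on $V$ that satisfy the dense axiom, and let $Z(\emptyset)=1$. Every bijection $V\to V'$ sends $Z(V)$ to $Z(V')$. In particular, $Z(V)$ is invariant under all permutations of $V$. We claim that
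\begin{equation}\label{eq:answer}
\wfomc(\Psi\land\mathcal X,n,w,\overline w)=\int Z([n])\prod_{v=1}^nU(v).
\end{equation}
Expand the right side into a sum over 1-types and 2-tables. Terms that assign two different 1-types to one element vanish. What remains is one term for each model of $\Psi$ that satisfies the dense axiom and has loop-free $R_1,\dots,R_k$. This term is the weight of the model times the expression in Lemma~\ref{lem:forest}, which proves \eqref{eq:answer}.

\step{Recurrences for the Dense Axioms}
Put $P_{*0}=P_{00}+P_{10}$, which forbids an edge from the second element to the first, and $P_{**}=\sum_{b,b'}P_{bb'}$. Then $P_{**}\langle V\rangle$ is the total weight of all graphs on $V$. Let $V\ne\emptyset$, and write $\bar S=V\setminus S$. For four of the axioms we have
\begin{align*}
\ax{Lin}:&& Z(V)&=\sum_{S\subseteq V,\ |S|=1}P_{10}\langle S,\bar S\rangle\,Z(\bar S),\\
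\ax{Acyc}:&& Z(V)&=\sum_{\emptyset\ne S\subseteq V}(-1)^{|S|-1}P_{00}\langle S\rangle\,P_{*0}\langle S,\bar S\rangle\,Z(\bar S),\\
\ax{Eq}:&& |V|\,Z(V)&=\sum_{\emptyset\ne S\subseteq V}|S|\,P_{11}\langle S\rangle\,P_{00}\langle S,\bar S\rangle\,Z(\bar S),\\
\ax{Conn}:&& |V|\,P_{**}\langle V\rangle&=\sum_{\emptyset\ne S\subseteq V}|S|\,Z(S)\,P_{00}\langle S,\bar S\rangle\,P_{**}\langle\bar S\rangle.
\end{align*}
The first identity removes the least element. The second sums, for each acyclic graph, over the non-empty sets $S$ of vertices without incoming edges. There is at least one such vertex, so the signs add up to $1$. The last two count graphs with a marked vertex according to the weak component $S$ that contains it.

For $\ax{SConn}$, let $Y(V)$ be the sum of $(-1)^{s(G)}\mathrm{wt}(G)$ over the graphs on $V$ with no edge between distinct strong components, where $s(G)$ is the number of strong components. Let $Y(\emptyset)=1$. Then
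\begin{align*}
0&=\sum_{S\subseteq V}Y(S)\,P_{*0}\langle S,\bar S\rangle\,P_{**}\langle\bar S\rangle,\\
-|V|\,Y(V)&=\sum_{\emptyset\ne S\subseteq V}|S|\,Z(S)\,P_{00}\langle S,\bar S\rangle\,Y(\bar S).
\end{align*}
In the first sum, a graph occurs once for each set of strong components that no edge enters, with $S$ their union and with sign given by their number. At least one such component exists, so the signs cancel. The second identity again marks a vertex and splits off its component.

All these identities use only that the edge weights commute, which holds because they are even.

\step{Evaluating the Recurrences}
For $m=1,\dots,n$ we compute the table of $Z([m])$, preceded by that of $Y([m])$ in the case of $\ax{SConn}$. In each identity the element to be computed occurs once, with a non-zero integer coefficient, and every other $Z$ or $Y$ is a renaming of one already computed. Group the sum by $|S|$. For each size, compute the table of the summand for one set $S_0$, with respect to the partition $\{S_0,\bar S_0\}$, by \eqref{eq:products} and Lemma~\ref{lem:tables}(1). The other summands of this size are its renamings, so Lemma~\ref{lem:tables}(2) gives their sum.

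Next compute the table of $\prod_vU(v)$ one factor at a time, as in \eqref{eq:products}, and multiply it by $Z([n])$. The result is invariant under all permutations of $[n]$, and so is $\prod_{v,a}\bar\theta_{v,a}\theta_{v,a}$. The contribution of $(\tau_1,\dots,\tau_n)$ to \eqref{eq:answer} thus depends only on how often each 1-type occurs. We add these at most $(n+1)^u$ values, each multiplied by a multinomial coefficient.

The algorithm performs polynomially many table operations, so it remains to bound the entries. Let $\|F\|$ be the maximum, over all assignments of 1-types, of the sum of the absolute values of the coefficients of $F$ with that assignment. This norm is subadditive and submultiplicative, and $\|U(v)\|$ and $\|P_{bb'}(v,v')\|$ are at most $2^{O(\ell)}$. By the definitions of $Z$ and $Y$, every element that we tabulate is a signed sum of $2^{O(n^2)}$ products of $O(n^2)$ such factors. All entries are therefore integers of $O(n^2\ell)$ bits.
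\end{proof}

For fixed $j$, the $j$-th successor relation of a linear order is definable in \CT. One marks the residues of the positions modulo $j$ along the successor relation, and defines the successor within each residue class as before Lemma~\ref{lem:le}. We obtain the following extension of the positive results of \cite{KKK25,TKZ26}.

\begin{corollary}
\CT{} with cardinality constraints is domain-liftable in the presence of a linear order, its first $j$ successor relations for any fixed $j$, and any fixed number of further successor, tree and forest relations.
\end{corollary}

Combining the positive and negative results gives the classification.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Let $\mathcal X$ be a finite conjunction of dense and sparse axioms on distinct relations. If $\mathcal X$ contains at most one dense axiom, then \CT{} with cardinality constraints and $\mathcal X$ is domain-liftable. Otherwise, WFOMC is \SP-hard for some \FO{} sentence with $\mathcal X$.
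\end{theorem}

\begin{proof}
The first part is Theorem~\ref{thm:algo}. For the second, apply Theorem~\ref{thm:dense} to two of the dense axioms, with a sentence that mentions none of the other constrained relations. Each remaining axiom multiplies the count by the number of relations on $[n]$ that satisfy it. This number is positive, and it is computable in polynomial time by Theorem~\ref{thm:algo}.
\end{proof}

\section{Discussions}

Theorem~\ref{thm:unweighted} removes the weights for linear orders, and hence for acyclic relations when equality is available. For the other pairs of dense axioms our reductions to \FO{} still use weights, and we do not know whether FOMC is hard for all of them. The probes of Lemma~\ref{lem:probes} rely on the gaps of an order, and Lemma~\ref{lem:conn} relies on a negative weight for a binary relation.

The degree of the polynomial in Theorem~\ref{thm:algo} grows at least exponentially with the number of sparse axioms in our analysis, and we have not implemented the algorithm. In a symmetric element, a letter with an odd number of odd generators occurs at most once per block, so many table entries vanish. This may be a starting point for a practical version.

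Finally, the dichotomy covers nine specific axioms. The algorithm extends to any axiom whose indicator can be written, as in Lemma~\ref{lem:forest}, using fixed even vertex and edge factors over a bounded number of generators per element. It would be interesting to know whether every axiom that can be imposed on arbitrarily many relations without losing liftability reduces to one of this form.

\end{document}
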